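\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bes}{\dot B^0_{\infty,1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{center}\LARGE\bf
An elementary proof of uniqueness for mild solutions of the critical quasi-geostrophic equation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
Iwabuchi and Okazaki proved that the critical quasi-geostrophic equation in the plane has at most one mild solution in $C([0,T];\Bes)$ with given initial data.
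We give a short, self-contained proof of their theorem.
After the coefficients are frozen on small squares, the only estimates needed are Plancherel's theorem and the decay of one explicit kernel.
No regularity is used beyond the boundedness and uniform continuity of the temperature and the velocity.
\end{minipage}
\end{center}

\section{Introduction.}

We study the Cauchy problem for the quasi-geostrophic equation with critical dissipation,
\begin{equation}\label{SQG}
\begin{cases}
\partial_t\theta+\Lambda\theta+u\cdot\nabla\theta=0, & t>0,\ x\in\R^2,\\
u=R^\perp\theta, & t>0,\ x\in\R^2,\\
\theta(0,x)=\theta_0(x), & x\in\R^2.
\end{cases}
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $R^\perp=\nabla^\perp\Lambda^{-1}$ and $x^\perp=(-x_2,x_1)$.
The equation models the transport of a real-valued temperature $\theta$ on the boundary of a rapidly rotating stratified fluid. For its analogy with three-dimensional flows, see \cite{CMT}.

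We first review what is known about uniqueness.
When $\Lambda$ is replaced by $\Lambda^\alpha$ with $1<\alpha<2$, Constantin and Wu \cite{CW} gave a criterion of Serrin type, and Ferreira \cite{Fe} treated mild solutions in $C([0,T];L^{2/(\alpha-1)})$.
Okazaki \cite{Ok} has recently studied uniqueness without continuity in time.
For \eqref{SQG} itself, Abidi and Hmidi \cite{AH} constructed global solutions with data in the scale invariant space $\Bes$, unique in the class $C_t\Bes\cap L^1_t\dot B^1_{\infty,1}$; see also Wang and Zhang \cite{WZ}.
For solutions of finite energy, there are the weak--strong uniqueness criteria of Marchand \cite{Ma} and the generic uniqueness theorem of Yuzbasioglu \cite{Yu} on the torus.
Iwabuchi and Okazaki \cite{IO} showed that uniqueness holds in $C([0,T];\Bes)$ with no auxiliary condition.
They measure the high and low frequencies of the difference of two solutions in different Besov norms. Their proof combines Bony's decomposition, a bilinear multiplier estimate based on a cancellation in the nonlinear term, and a transport--diffusion estimate obtained in Lagrangian coordinates.
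Our purpose is to prove their theorem without these tools.

The analogous statement for the three-dimensional Navier--Stokes equations is uniqueness in $C([0,T];L^3)$, due to Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}.
Monniaux \cite{Mo} found a short proof by estimating the difference of two solutions in a norm integrated in time, where maximal regularity applies.
We follow the same principle. The additional difficulties for \eqref{SQG} are that the transport term has the same order as the dissipation, and that solutions need not decay at infinity.

We use the standard definition of the Besov space (see \cite{BCD}).

\begin{dfn}
Fix a real radial $\chi\in\mathcal S(\R^2)$ with $\widehat\chi(\xi)=1$ for $|\xi|\le1$ and $\widehat\chi(\xi)=0$ for $|\xi|\ge2$.
For $j\in\Z$, put $\chi_j=2^{2j}\chi(2^j\cdot)$ and $\phi_j=\chi_j-\chi_{j-1}$.
The space $\Bes$ consists of all $f\in\mathcal S'(\R^2)$ such that
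$$
\lim_{j\to-\infty}\|\chi_j*f\|_{L^\infty}=0
\quad\text{and}\quad
\|f\|_{\Bes}:=\sum_{j\in\Z}\|\phi_j*f\|_{L^\infty}<\infty .
$$
For such $f$, the velocity is given by $R^\perp f=\sum_{j\in\Z}(R^\perp\phi_j)*f$ (see Lemma \ref{lem:BUC}).
\end{dfn}

The notion of solution is that of \cite{IO}.

\begin{dfn}
Let $T>0$ and $\theta_0\in\Bes$.
A mild solution of \eqref{SQG} is a function $\theta\in C([0,T];\Bes)$ such that, with $u=R^\perp\theta$,
\begin{equation}\label{mild}
\theta(t)=e^{-t\Lambda}\theta_0-\nabla\cdot\int_0^te^{-(t-s)\Lambda}(u\theta)(s)\dd s
\quad\text{in }\mathcal S'(\R^2)\text{ for every }t\in[0,T].
\end{equation}
\end{dfn}

\begin{thm}[Iwabuchi--Okazaki \cite{IO}]\label{Thm}
Let $T>0$, and let $\theta^{(1)},\theta^{(2)}\in C([0,T];\Bes)$ be mild solutions of \eqref{SQG}.
If $\theta^{(1)}(0)=\theta^{(2)}(0)$, then $\theta^{(1)}(t)=\theta^{(2)}(t)$ for every $t\in[0,T]$.
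\end{thm}

The idea is as follows.
Put $w=\theta^{(1)}-\theta^{(2)}$ and $v=R^\perp w$. Since $\nabla\cdot v=0$, for any constants $a\in\R^2$ and $c\in\R$ we have
$$
\partial_tw+\Lambda w+a\cdot\nabla w=-\nabla\cdot G,
\qquad G=(u^{(1)}-a)w+(\theta^{(2)}-c)v .
$$
By Plancherel's theorem, the map $G\mapsto(w,v)$ is bounded on $L^2_{t,x}$, uniformly in $a$.
To estimate $(w,v)$ on a small square, we take for $a$ and $c$ the values of $u^{(1)}$ and $\theta^{(2)}$ at a point of that square.
Then the coefficients in $G$ are small near the square, and the rest of $G$ has little influence on the square during a short time.

The ingredients are not new.
Freezing coefficients is a classical method. X.~Zhang \cite[Section 3]{Zh} applied it, in Sobolev spaces, to linear equations with dissipation $\Lambda$ and a bounded, uniformly continuous drift.
Treating $(\theta,u)$ as a pair of unknowns, each with its own integral equation, is the approach of Ambrose, Aschoff, Cozzi and Kelliher \cite{AACK} to non-decaying solutions of the subcritical equation.
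For \eqref{SQG}, the harmonic extension and a moving frame appear in Caffarelli and Vasseur \cite{CV}, and uniformly local norms in Lazar \cite{La}.
Our contribution is to combine these ideas into an elementary proof of Theorem \ref{Thm}. No result from these papers is used.

\begin{nota}
We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$. Fourier transforms and convolutions are taken in $x$ only, and $C$ denotes constants depending at most on $\chi$.
For $t>0$, the Poisson kernel and its conjugate are
$$
P_t(x)=\frac{t}{2\pi(t^2+|x|^2)^{3/2}},\qquad
Q_t(x)=\frac{-x^\perp}{2\pi(t^2+|x|^2)^{3/2}} .
$$
Thus $\widehat{P_t}=e^{-t|\xi|}$ and $e^{-t\Lambda}f=P_t*f$. From $Q_t=-x^\perp P_t/t$ we get $\widehat{Q_t}=i\xi^\perp|\xi|^{-1}e^{-t|\xi|}$, that is, $Q_t=R^\perp P_t$.
Let $K_t$ be the $3\times2$ Jacobian matrix of $x\mapsto(P_t(x),Q_t(x))$. Its first row is $\nabla P_t$, which acts on vector fields by $\nabla P_t*G=\sum_k\partial_kP_t*G_k$.
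The formulas above give
\begin{equation}\label{K}
|K_t(x)|\le\frac{C}{(t+|x|)^3},\qquad
|\widehat{K_t}(\xi)|=\sqrt2\,|\xi|e^{-t|\xi|}.
\end{equation}
For $a\in\R^2$, $\eps>0$ and a bounded measurable vector field $G=G(t,x)$, we set
\begin{equation}\label{B}
B_{a,\eps}G(t,x)=\int_0^t\big(K_{\eps+t-s}*G(s)\big)\big(x-(t-s)a\big)\dd s .
\end{equation}
The integral converges absolutely, because $\|K_{\eps+t-s}\|_{L^1}\le C/\eps$.
\end{nota}

\section{Preliminaries.}

The first lemma is standard, and contains all that we need about $\Bes$.

\begin{lem}\label{lem:BUC}
For $f\in\Bes$, the series defining $R^\perp f$ converges uniformly, and $\nabla\cdot R^\perp f=0$.
If $\theta\in C([0,T];\Bes)$, then $\theta$ and $R^\perp\theta$ are bounded and uniformly continuous on $[0,T]\times\R^2$.
\end{lem}

\begin{proof}
With $\widetilde\phi_j=\phi_{j-1}+\phi_j+\phi_{j+1}$, we have $(R^\perp\phi_j)*f=(R^\perp\widetilde\phi_j)*\phi_j*f$. By scaling, the $L^1$ norm of the Schwartz function $R^\perp\widetilde\phi_j$ does not depend on $j$.
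Hence the series $f=\sum_j\phi_j*f$ and $R^\perp f=\sum_j(R^\perp\phi_j)*f$ converge uniformly, and
$$
\|f\|_{L^\infty}+\|R^\perp f\|_{L^\infty}\le C\|f\|_{\Bes}.
$$
All their terms are uniformly continuous, and those of the second series are divergence free. The sums inherit these properties.
The last assertion follows because $[0,T]$ is compact.
\end{proof}

The second lemma is Duhamel's formula in a frame moving with constant velocity.

\begin{lem}\label{lem:Duhamel}
Let $w\in C([0,\tau];\Bes)$ and $v=R^\perp w$. Suppose that $F$ is a bounded continuous vector field on $[0,\tau]\times\R^2$ and that
\begin{equation}\label{linear}
w(t)=-\nabla\cdot\int_0^tP_{t-s}*F(s)\dd s\quad\text{in }\mathcal S'(\R^2)
\end{equation}
for $0\le t\le\tau$. Then, for all $a\in\R^2$, $c\in\R$ and $\eps>0$,
\begin{equation}\label{frozen}
P_\eps*(w,v)=-B_{a,\eps}(F-aw-cv)\quad\text{on }[0,\tau]\times\R^2 .
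\end{equation}
\end{lem}

\begin{proof}
Put $G=F-aw-cv$, and $W(t,z,x)=(P_z*w(t))(x)$ for $z>0$.
Both $w(t)$ and the integral in \eqref{linear} are bounded functions. By density, we may therefore test \eqref{linear} against $P_z(x-\cdot)\in W^{1,1}$, which gives
$$
W(t,z,x)=-\int_0^t\big(\nabla P_{z+t-s}*F(s)\big)(x)\dd s .
$$
The derivatives of $\nabla P_z(x)$ in $z$ and $x$ are $O((z+|x|)^{-4})$, so $W$ is of class $C^1$ and $(\partial_t-\partial_z)W=-\nabla P_z*F(t)$.
Moreover $\nabla P_z*(aw)=a\cdot\nabla W$, and $\nabla P_z*v=0$ because $\nabla\cdot v=0$. Hence
$$
(\partial_t-\partial_z+a\cdot\nabla)W=-\nabla P_z*G(t),\qquad W|_{t=0}=0 .
$$
Integrating along the segment $s\mapsto(s,\ \eps+t-s,\ x-(t-s)a)$, $0\le s\le t$, we obtain
\begin{equation}\label{first}
(P_\eps*w(t))(x)=-\int_0^t\big(\nabla P_{\eps+t-s}*G(s)\big)\big(x-(t-s)a\big)\dd s ,
\end{equation}
which is the first component of \eqref{frozen}.

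The other two components follow by applying $R^\perp$.
To justify this, let $\Phi_J=\chi_J-\chi_{-J}=\sum_{-J<j\le J}\phi_j$ and convolve \eqref{first} with $R^\perp\Phi_J\in\mathcal S$.
As $J\to\infty$, the left side tends to $P_\eps*v(t)$ by Lemma \ref{lem:BUC}.
On the right, the kernel becomes $\Phi_J*k$, where $k=\nabla Q_{\eps+t-s}$.
By \eqref{K}, $\|k\|_{L^1}\le C/\eps$ and $\int k=0$. Thus $\chi_J*k\to k$ in $L^1$, while
$$
\|\chi_{-J}*k\|_{L^1}\le\int_{\R^2}|k(y)|\,\|\chi(\cdot-2^{-J}y)-\chi\|_{L^1}\dd y\to0 .
$$
So $\Phi_J*k\to k$ in $L^1$. Since $\|\Phi_J*k\|_{L^1}\le C/\eps$ and $G$ is bounded, dominated convergence in $s$ finishes the proof.
\end{proof}

The last lemma estimates $B_{a,\eps}$. Given $r,\tau>0$, we divide $(0,\tau)\times\R^2$ into boxes and define a uniformly local norm:
$$
D_n=(0,\tau)\times\big(rn+[0,r)^2\big)\quad(n\in\Z^2),\qquad
\|G\|_{\rm ul}=\sup_{n\in\Z^2}\|G\|_{L^2(D_n)} .
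$$
We denote by $D_m^*$ the union of the nine boxes $D_n$ with $|n-m|_\infty\le1$.

\begin{lem}\label{lem:local}
There is an absolute constant $C_0\ge1$ such that, if $\tau|a|\le r/2$, then
$$
\|B_{a,\eps}G\|_{L^2(D_m)}\le\sqrt2\,\|G\|_{L^2(D_m^*)}+C_0\frac\tau r\,\|G\|_{\rm ul}
$$
for all $m\in\Z^2$, $\eps>0$ and $G\in L^\infty((0,\tau)\times\R^2;\R^2)$.
\end{lem}

\begin{proof}
Write $G=G_1+G_2$ with $G_1=\mathbf 1_{D_m^*}G$.
Translations do not change the modulus of the Fourier transform, so \eqref{K} gives
$$
\big|\widehat{B_{a,\eps}G_1}(t,\xi)\big|\le\sqrt2\int_0^t|\xi|e^{-(t-s)|\xi|}\,|\widehat{G_1}(s,\xi)|\dd s .
$$
Since $\int_0^\infty|\xi|e^{-s|\xi|}\dd s\le1$, Young's inequality in $t$ and Plancherel's theorem in $x$ yield
$$
\|B_{a,\eps}G_1\|_{L^2((0,\tau)\times\R^2)}\le\sqrt2\,\|G\|_{L^2(D_m^*)} .
$$

Next let $(t,x)\in D_m$ and $(s,y)\in D_n$, with $s<t$ and $d=|n-m|_\infty\ge2$. Then
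$$
|x-y-(t-s)a|\ge(d-1)r-\frac r2\ge\frac{dr}4 .
$$
There are $8d$ boxes for each value of $d$, and each has measure $\tau r^2$. By \eqref{K} and the Cauchy--Schwarz inequality,
$$
|B_{a,\eps}G_2(t,x)|\le C\sum_{d\ge2}\frac{8d}{(dr)^3}\,(\tau r^2)^{1/2}\|G\|_{\rm ul}\le C\frac{\tau^{1/2}}{r^2}\|G\|_{\rm ul}.
$$
Taking the $L^2(D_m)$ norm multiplies this bound by $(\tau r^2)^{1/2}$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{Thm}.}

Let $u^{(i)}=R^\perp\theta^{(i)}$, $w=\theta^{(1)}-\theta^{(2)}$ and $v=R^\perp w$.
Subtracting the two equations \eqref{mild}, we see that \eqref{linear} holds on $[0,T]$ with
$$
F=u^{(1)}\theta^{(1)}-u^{(2)}\theta^{(2)}=u^{(1)}w+\theta^{(2)}v .
$$
By Lemma \ref{lem:BUC}, the $\R^3$-valued functions $U=(w,v)$ and $b=(u^{(1)},\theta^{(2)})$ are bounded and uniformly continuous on $[0,T]\times\R^2$.
Put $M=\sup|b|$. Choose $r>0$ such that
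\begin{equation}\label{r}
|b(t,x)-b(t',x')|\le\frac1{10}\quad\text{whenever }|t-t'|\le r\text{ and }|x-x'|\le3r ,
\end{equation}
and then $\tau=T/L$, with an integer $L$ so large that
\begin{equation}\label{tau}
\tau\le r\quad\text{and}\quad 8C_0M\tau\le r .
\end{equation}

Fix $m\in\Z^2$, and take $(a,c)=b(0,rm)$. The vector field
$$
G=F-aw-cv=(u^{(1)}-a)w+(\theta^{(2)}-c)v
$$
satisfies $|G|\le|b-b(0,rm)|\,|U|$.
Therefore $|G|\le2M|U|$ everywhere, and $|G|\le|U|/10$ on the nine boxes of $D_m^*$ by \eqref{r}. It follows that
$$
\|G\|_{\rm ul}\le2M\|U\|_{\rm ul},\qquad \|G\|_{L^2(D_m^*)}\le\frac3{10}\|U\|_{\rm ul}.
$$
By \eqref{tau} we have $\tau|a|\le\tau M\le r/2$, so Lemmas \ref{lem:Duhamel} and \ref{lem:local} give
$$
\|P_\eps*U\|_{L^2(D_m)}=\|B_{a,\eps}G\|_{L^2(D_m)}
\le\Big(\frac{3\sqrt2}{10}+2C_0M\frac\tau r\Big)\|U\|_{\rm ul}\le\frac34\|U\|_{\rm ul}.
$$
As $\eps\to0$, $P_\eps*U$ tends to $U$ uniformly. Passing to the limit and taking the supremum over $m$, we find
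$$
\|U\|_{\rm ul}\le\frac34\|U\|_{\rm ul}.
$$
This norm is finite because $U$ is bounded, so it is zero. By continuity, $U=0$ on $[0,\tau]\times\R^2$.

Finally, suppose that $U=0$ for $0\le t\le l\tau$, where $1\le l<L$.
Then $F=0$ for these times as well, so \eqref{linear} holds for the translates $w(l\tau+\cdot)$ and $F(l\tau+\cdot)$.
The choices \eqref{r} and \eqref{tau} are unaffected by the translation, and the same argument gives $U=0$ up to time $(l+1)\tau$.
By induction, $w=0$ on $[0,T]$. \qed

\begin{rem}
The Besov norm entered only through Lemma \ref{lem:BUC}.
The same proof therefore gives uniqueness among all pairs $(\theta,u)$ that are bounded and uniformly continuous on $[0,T]\times\R^2$, satisfy \eqref{mild}, and obey $u=R^\perp\theta$ in the sense that $(R^\perp\Phi_J)*\theta(t)\to u(t)$ weakly-$*$ in $L^\infty$ for each $t$.
It does not settle uniqueness in the whole of $C([0,T];L^\infty)$, a problem mentioned in \cite{IO}, since there the velocity may be unbounded.
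\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} H. Abidi and T. Hmidi, \emph{On the global well-posedness of the critical quasi-geostrophic equation}, SIAM J. Math. Anal. \textbf{40} (2008), 167--185.

\bibitem{AACK} D. M. Ambrose, R. Aschoff, E. Cozzi and J. P. Kelliher, \emph{Non-decaying solutions to the 2D dissipative quasi-geostrophic equations}, arXiv:2508.10254.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{CV} L. Caffarelli and A. Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. \textbf{171} (2010), 1903--1930.

\bibitem{CMT} P. Constantin, A. Majda and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity \textbf{7} (1994), 1495--1533.

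\bibitem{CW} P. Constantin and J. Wu, \emph{Behavior of solutions of 2D quasi-geostrophic equations}, SIAM J. Math. Anal. \textbf{30} (1999), 937--948.

\bibitem{Fe} L. C. F. Ferreira, \emph{On the uniqueness for sub-critical quasi-geostrophic equations}, Commun. Math. Sci. \textbf{9} (2011), 57--62.

\bibitem{FLT} G. Furioli, P. G. Lemari\'e-Rieusset and E. Terraneo, \emph{Unicit\'e dans $L^3(\R^3)$ et d'autres espaces fonctionnels limites pour Navier--Stokes}, Rev. Mat. Iberoamericana \textbf{16} (2000), 605--667.

\bibitem{IO} T. Iwabuchi and T. Okazaki, \emph{On the uniqueness of the mild solution of the critical quasi-geostrophic equation}, arXiv preprint, May 2024.

\bibitem{La} O. Lazar, \emph{Global existence for the critical dissipative surface quasi-geostrophic equation}, Comm. Math. Phys. \textbf{322} (2013), 73--93.

\bibitem{Ma} F. Marchand, \emph{Weak-strong uniqueness criteria for the critical quasi-geostrophic equation}, Phys. D \textbf{237} (2008), 1346--1351.

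\bibitem{Mo} S. Monniaux, \emph{Uniqueness of mild solutions of the Navier--Stokes equation and maximal $L^p$-regularity}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 663--668.

\bibitem{Ok} T. Okazaki, \emph{Uniqueness of the dissipative SQG without time-continuity assumption}, arXiv:2606.13065 (as cited in \cite{Yu}).

\bibitem{WZ} H. Wang and Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. \textbf{301} (2011), 105--129.

\bibitem{Yu} U. K. Yuzbasioglu, \emph{Uniqueness of Leray solutions to critical dissipative SQG for generic supercritical initial data}, arXiv:2612.15191.

\bibitem{Zh} X. Zhang, \emph{Well-posedness of fully nonlinear and nonlocal critical parabolic equations}, arXiv:1111.1874.

\end{thebibliography}

\end{document}
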